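\documentclass[10pt,journal,onecolumn]{IEEEtran}

\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{On the Number of MDS Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $(n,q^k,d)_q$ code with $d=n-k+1$, linear or not, is said to be maximum distance separable (MDS). The MDS codes with $k\geq 2$ and $d\geq 3$ have been classified for $q\leq 8$. This paper determines how the size of such a classification grows with $q$. It is shown that the number of equivalence classes is at most $\exp(\exp(O(q)))$ for all $q$, and that it is $\exp(\exp(\Theta(q)))$ when $q$ is a power of $4$. More precisely, there are at most $\exp((n+2)q^n/n!)$ codes with parameters $(n,q^{n-2},3)_q$, and there are at least $s^{s^{n-2}}$ of them if $q=s^{2m}$, $s$ is a power of $2$, and $n\leq q/s$. In several ranges of parameters, the double logarithm of the number of MDS codes is thereby shown to be asymptotically $k\ln(q/n)$. The lower bound comes from a new switching construction based on Kerdock sets. The proof of the upper bound also shows that every perfect $(q+1,q^{q-1},3)_q$ code is determined by fewer than $\sqrt{q}\,e^q$ of its codewords, and it gives a classification algorithm that runs in time $\exp(\exp(O(q)))$.
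\end{abstract}

\section{Introduction}

\IEEEPARstart{L}{et} $\A$ be an alphabet with $q\geq 2$ symbols. A subset of $\A^n$ with $M$ words is an $(n,M,d)_q$ \emph{code} if the least Hamming distance between two of its words is $d$. All codes in this paper are \emph{unrestricted}, which means that no algebraic structure is assumed. Two codes are \emph{equivalent} if they differ only by a reordering of the coordinates and a renaming of the symbols within each coordinate.

Singleton \cite{S64} proved that every $(n,M,d)_q$ code satisfies
\[
M\leq q^{n-d+1}.
\]
In the case of equality, the code is \emph{maximum distance separable (MDS)}, and $k=n-d+1$ is its \emph{dimension}. For an MDS code with $d=3$, the sphere-packing bound takes the form
\[
n\leq q+1,
\]
and the codes with $n=q+1$ are \emph{perfect}.

We write $N_q(n,d)$ for the number of $(n,q^{n-d+1},d)_q$ codes in $\A^n$ and $I_q(n,d)$ for the number of their equivalence classes. For a given $q$, there are only finitely many MDS codes with $k\geq 2$ and $d\geq 3$. The total number of their equivalence classes is denoted by $I_q$.

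Kokkala, Krotov, and {\"O}sterg{\aa}rd \cite{KKO15} classified the one-error-correcting MDS codes for $q=5,7,8$, building on \cite{KO15}, and all cases with $d\geq 3$ and $q\leq 8$ were completed in \cite{KO16}. The numbers fall sharply with the length: $I_8(n,3)$ equals $12484$, $14$, $8$, $4$, and $4$ for $n=5,6,7,8,9$. This raises two questions. How rigid are long MDS codes in general, and how large does the classification become as $q$ grows?

The answers are known for short codes. If $n$ and $d$ are fixed and $q\to\infty$, then $\ln N_q(n,d)$ has order $q^k\ln q$; see Donovan and Grannell \cite{DG13}, Potapov \cite{P18}, and, for the general case, Keevash \cite{K18}. The entropy bounds of \cite{LL14,L17} refine the upper estimate in this setting. When the length grows with $q$, the upper bounds known to us give no more than the trivial estimate $\ln\ln I_q\leq(1+o(1))q\ln q$. Lower bounds have been obtained by switching subcodes \cite{P18,O12}. The subcodes provided by a subfield or a direct product require $q\geq(n-1)^2$, and for square prime powers they give $\ln\ln I_q\geq(\frac12+o(1))\sqrt{q}\ln q$.

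We improve both sides. In the first part of the paper, we show that
\[
\ln N_q(n,3)\leq (n+2)\frac{q^n}{n!},
\]
and we derive a similar bound for every $d\geq 3$. In the second part, we construct $s^{s^{n-2}}$ codes with parameters $(n,q^{n-2},3)_q$ whenever $q=s^{2m}$, $s$ is a power of $2$, and $3\leq n\leq q/s$. It follows that
\[
\frac{\ln 2}{2}\,q-O(1)\leq\ln\ln I_q\leq q+O(\ln q)
\]
when $q$ is a power of $4$, and the upper bound holds for all $q$. For individual parameters, we obtain
\[
\ln\ln I_q(n,d)=k\ln\frac qn+O(k+\ln q)
\]
in the ranges given in Theorem~\ref{thm:asymptotic}. The drop observed for $q=8$ thus reflects a general rigidity, which nevertheless leaves room for doubly exponentially many codes of length $q/2$.

The upper bound is proved by revealing a code in a random order and counting the choices that remain at each step. This scheme is due to Radhakrishnan \cite{R97} and to Paturi, Pudl\'ak, and Zane \cite{PPZ99}, and Linial and Luria \cite{LL14} applied it to Latin hypercubes. Our order is lexicographic, and only the alphabets are shuffled. This makes the gains from the different coordinates multiply. In the lower bound, the use of an arbitrary function in a check equation goes back to Vasil'ev \cite{V62}. We combine it with Kerdock sets \cite{K72,K82}. The property of these sets that we need also underlies the dual hyperovals of Dempwolff and Kantor \cite{DK15}.

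The results have limits. The two bounds on $\ln N_q(n,3)$ still differ by a factor of about $e^n$ in the best case. The construction needs even $q$ and stops at length $q/2$, so for perfect codes we obtain only an upper bound. In particular, we do not decide whether the $(p+1,p^{p-1},3)_p$ code is unique for primes $p\geq 11$, and we do not settle the MDS conjecture for unrestricted codes.

\section{Preliminaries}

Throughout, $[m]$ stands for $\{1,2,\dots,m\}$, and $d(x,y)$ is the Hamming distance. The distance from a word $y$ to the nearest word of a code $C$ is $d(y,C)$.

\subsection{Latin Hypercubes and MDS Codes}

Two words of an $(n,q^k,n-k+1)_q$ code agree in at most $k-1$ coordinates. The projection of the code onto any $k$ coordinates is therefore injective, and by counting it is bijective. We record this standard fact \cite[Chapter~11]{MS77}.

\begin{lem}\label{lem:information}
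In an MDS code of dimension $k$, every assignment of symbols to $k$ coordinates extends to exactly one codeword.
\end{lem}

In particular, an $(n,q^{n-2},3)_q$ code can be displayed as an $(n-2)$-dimensional array, with the last two symbols of each codeword written in the cell given by its first $n-2$ symbols. This array is a Graeco-Latin hypercube of order $q$, so $N_q(n,3)$ also counts these hypercubes. Accordingly, we call $(y_1,\dots,y_{n-2})$ the \emph{position} of a word $y\in\A^n$.

\subsection{Properties of MDS Codes}

By Lemma~\ref{lem:information}, the projection of an MDS code of dimension $k$ onto more than $k$ coordinates is an MDS code of dimension $k$. Fixing the symbols in $j<k$ coordinates and deleting these coordinates gives an MDS code of dimension $k-j$ with the same minimum distance. The following bounds are well known.

\begin{lem}\label{lem:parameters}
If there is an MDS code with $d\geq 3$, then $k\leq q-1$. If moreover $k\geq 2$, then $d\leq q$.
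\end{lem}
\begin{proof}
A projection onto $k+2$ coordinates has minimum distance $3$, so $k+2\leq q+1$. Fixing $k-2$ symbols gives a $(d+1,q^2,d)_q$ code, that is, $d-1$ mutually orthogonal Latin squares of order $q$. Hence $d-1\leq q-1$.
\end{proof}

Conversely, if $q$ is a prime power and $k<n\leq q+1$, then a (possibly extended) Reed--Solomon code has parameters $(n,q^k,n-k+1)_q$ \cite[Chapter~11]{MS77}.

\subsection{Code Equivalence}

The equivalence classes are the orbits of a group of order $n!\,(q!)^n$. Thus
\begin{equation}
\frac{N_q(n,d)}{n!\,(q!)^n}\leq I_q(n,d)\leq N_q(n,d). \label{eq:classes}
\end{equation}
For $n\leq q+1$, the logarithm of the denominator is $O(q^2\ln q)$. This gives the following lemma.

\begin{lem}\label{lem:classes}
If $q$ is sufficiently large, $n\leq q+1$, and $\ln N_q(n,d)\geq q^3$, then
\[
\ln\ln N_q(n,d)-\ln 2\leq\ln\ln I_q(n,d)\leq\ln\ln N_q(n,d).
\]
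\end{lem}

\section{Upper Bounds}\label{sec:upper}

We first treat $d=3$. The idea is to fill the cells of a Graeco-Latin hypercube in lexicographic order and to show that, after a random renaming of the symbols, almost every entry is forced by the earlier ones. For $3\leq n\leq q+1$, let
\begin{equation}
\varepsilon_q(n)=\frac{(q-1)(n^2-2n+2q+2)}{n!},\qquad T_q(n)=q^{n-2}\varepsilon_q(n). \label{eq:T}
\end{equation}
Since $n^2-2n\leq n(q-1)$, the numerator of $\varepsilon_q(n)$ is at most $n(q-1)^2+2(q^2-1)$. Together with $n!\geq(n/e)^n$, this yields
\begin{equation}
T_q(n)\leq(n+2)\frac{q^n}{n!}\leq(n+2)\left(\frac{eq}{n}\right)^n. \label{eq:Tbound}
\end{equation}

\begin{defn}
An \emph{ordering} is a tuple $\omega=(<_1,\dots,<_{n-2})$ of linear orders of $\A$. A position $u$ \emph{precedes} a position $u'\neq u$ if $u_i<_iu'_i$ for the least $i$ with $u_i\neq u'_i$. In a \emph{random ordering}, the orders $<_i$ are chosen uniformly and independently.
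\end{defn}

\begin{defn}
Let $C$ be an $(n,q^{n-2},3)_q$ code and let $\omega$ be an ordering. A word $y\in\A^n$ is \emph{available} if $d(y,c)\geq 3$ for every $c\in C$ whose position precedes that of $y$. The number of available words with position $u$ is denoted by $a(C,\omega,u)$.
\end{defn}

Every codeword is available, so $a(C,\omega,u)\geq 1$. The next lemma shows that any other word is very unlikely to be available.

\begin{lem}\label{lem:key}
Let $C$ be an $(n,q^{n-2},3)_q$ code and let $y\in\A^n\setminus C$. For a random ordering, the probability that $y$ is available is at most $1/(n-1)!$ if $d(y,C)=1$, and at most $2/n!$ if $d(y,C)\geq 2$.
\end{lem}
\begin{proof}
For $i\in[n-2]$ and $i<j\leq n$, let $c^{ij}$ be the unique codeword that agrees with $y$ outside the coordinates $i$ and $j$. Let
\[
S_i=\{y_i\}\cup\{c^{ij}_i: i<j\leq n\}.
\]
The word $c^{ij}$ agrees with $y$ in the first $i-1$ coordinates, and $d(y,c^{ij})\leq 2$. If $c^{ij}_i<_iy_i$, then the position of $c^{ij}$ precedes that of $y$, and $y$ is not available. Hence $y$ can be available only if $y_i$ is the $<_i$-least element of $S_i$ for every $i\in[n-2]$. The sets $S_i$ do not depend on the ordering, and the orders $<_i$ are independent. The probability in question is therefore at most
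\[
\prod_{i=1}^{n-2}\frac{1}{|S_i|}.
\]

There are two ways in which the $n-i+1$ symbols listed in $S_i$ can coincide.
\begin{enumerate}
\item If $c^{ij}_i=y_i$, then $y$ differs from the codeword $c^{ij}$ in the coordinate $j$ only.
\item If $c^{ij}_i=c^{ij'}_i$ with $j\neq j'$, then $c^{ij}$ and $c^{ij'}$ agree outside the coordinates $j$ and $j'$, so they are equal. Then $y$ differs from this codeword in the coordinate $i$ only.
\end{enumerate}
If $d(y,C)\geq 2$, neither case occurs, and
\[
\prod_{i=1}^{n-2}|S_i|=\prod_{i=1}^{n-2}(n-i+1)=\frac{n!}{2}.
\]

Now let $d(y,C)=1$. There is only one codeword $c$ at distance $1$ from $y$; say that it differs from $y$ in the coordinate $l$. The first case can occur only for $j=l$, and the second only for $i=l$. Thus $|S_i|\geq n-i$ for $i<l$ and $|S_i|=n-i+1$ for $i>l$. If $l\geq n-1$, we get
\[
\prod_{i=1}^{n-2}|S_i|\geq\prod_{i=1}^{n-2}(n-i)=(n-1)!.
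\]
If $l\leq n-2$, then $S_l=\{y_l,c_l\}$ has two elements, and
\[
\prod_{i=1}^{n-2}|S_i|\geq\frac{(n-1)!}{(n-l)!}\cdot 2\cdot\frac{(n-l)!}{2}=(n-1)!. \qedhere
\]
\end{proof}

For $n=q+1$, the number $(n-1)!$ is also the least volume of a perfect bitrade, as determined by Mogilnykh and Solov'eva \cite{MS20}.

\begin{lem}\label{lem:mean}
For every $(n,q^{n-2},3)_q$ code $C$ and every position $u$, a random ordering $\omega$ satisfies
\[
\E\,a(C,\omega,u)\leq 1+\varepsilon_q(n).
\]
\end{lem}
\begin{proof}
Of the $q^2$ words with position $u$, one is a codeword. For each $l\in[n]$, exactly $q-1$ of them differ from a codeword in the coordinate $l$ only. For $l\geq n-1$, these come from the codeword with position $u$. For $l\leq n-2$, there is one for each codeword whose position differs from $u$ exactly in the coordinate $l$. Since $C$ has minimum distance $3$, no word is counted twice. Thus $n(q-1)$ words with position $u$ are at distance $1$ from $C$, and the remaining
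\[
q^2-1-n(q-1)=(q-1)(q+1-n)
\]
words are at distance at least $2$. By Lemma~\ref{lem:key},
\[
\E\,a(C,\omega,u)\leq 1+\frac{n(q-1)}{(n-1)!}+\frac{2(q-1)(q+1-n)}{n!}=1+\varepsilon_q(n). \qedhere
\]
\end{proof}

The last ingredient relates the numbers $a(C,\omega,u)$ to the number of codes.

\begin{lem}\label{lem:kraft}
For every ordering $\omega$,
\[
\sum_C\prod_{u\in\A^{n-2}}\frac{1}{a(C,\omega,u)}\leq 1,
\]
where the sum is over all $(n,q^{n-2},3)_q$ codes in $\A^n$.
\end{lem}
\begin{proof}
Visit the positions in the order given by $\omega$. At each position, choose uniformly at random a word with that position whose distance from all previously chosen words is at least $3$, and stop if there is no such word. The term of $C$ in the sum is the probability that the set of chosen words is $C$. These events are disjoint.
\end{proof}

\begin{thm}\label{thm:upper}
For $3\leq n\leq q+1$,
\[
N_q(n,3)\leq\bigl(1+\varepsilon_q(n)\bigr)^{q^{n-2}}.
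\]
In particular, $\ln N_q(n,3)\leq T_q(n)\leq(n+2)q^n/n!$.
\end{thm}
\begin{proof}
Let $\omega$ be a random ordering. For each code $C$, two applications of Jensen's inequality and Lemma~\ref{lem:mean} give
\[
\E\prod_u\frac{1}{a(C,\omega,u)}
\geq\exp\Bigl(-\sum_u\E\ln a(C,\omega,u)\Bigr)
\geq\prod_u\frac{1}{\E\,a(C,\omega,u)}
\geq\bigl(1+\varepsilon_q(n)\bigr)^{-q^{n-2}}.
\]
By Lemma~\ref{lem:kraft}, the sum of the left-hand side over all $C$ is at most $1$. This proves the first assertion. The second follows from $\ln(1+x)\leq x$ and \eqref{eq:Tbound}.
\end{proof}

\begin{cor}\label{cor:general}
For $1\leq k\leq q-1$, $d\geq 3$, and $n=k+d-1$,
\[
N_q(n,d)\leq N_q(k+2,3)^{\lfloor d/2\rfloor}\leq\exp\bigl(\lfloor d/2\rfloor\,T_q(k+2)\bigr).
\]
\end{cor}
\begin{proof}
Cover the last $d-1$ coordinates by $\lfloor d/2\rfloor$ pairs, which may overlap. The projection of an MDS code onto the first $k$ coordinates and one of the pairs is a $(k+2,q^k,3)_q$ code. By Lemma~\ref{lem:information}, these projections together determine the code.
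\end{proof}

The same argument shows that a long MDS code can be recovered from a very small part of it.

\begin{defn}
A subset of an MDS code is a \emph{defining set} if it lies in no other MDS code with the same parameters in $\A^n$.
\end{defn}

\begin{thm}\label{thm:defining}
Let $C$ be an $(n,q^{n-2},3)_q$ code. There is an ordering $\omega$ for which at most $T_q(n)$ positions $u$ have $a(C,\omega,u)\geq 2$. The codewords with these positions form a defining set of $C$.
\end{thm}
\begin{proof}
The number of such positions is at most $\sum_u(a(C,\omega,u)-1)$. By Lemma~\ref{lem:mean}, this sum has mean at most $T_q(n)$, so a suitable $\omega$ exists. Let $D$ be the set of codewords with these positions. Suppose that $C'\neq C$ is an $(n,q^{n-2},3)_q$ code containing $D$, and let $u$ be the first position at which $C$ and $C'$ have different codewords. The two codes have the same words in all earlier positions, so both of their words with position $u$ are available for $C$. Then $a(C,\omega,u)\geq 2$, and the word of $C$ with position $u$ belongs to $D\subseteq C'$. This is a contradiction.
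\end{proof}

\begin{cor}
There are fewer than $\exp(\sqrt{q}\,e^q)$ perfect $(q+1,q^{q-1},3)_q$ codes in $\A^{q+1}$, and each of them has a defining set with fewer than $\sqrt{q}\,e^q$ words.
\end{cor}
\begin{proof}
We have $T_q(q+1)=q^{q-1}(q^2-1)/q!$, which is less than $\sqrt{q}\,e^q$ because $q!>\sqrt{q}\,(q/e)^q$. Apply Theorems~\ref{thm:upper} and~\ref{thm:defining}.
\end{proof}

For example, each $(9,8^7,3)_8$ code is determined by at most $3276$ of its $2\,097\,152$ codewords.

\section{Lower Bounds}\label{sec:lower}

\subsection{Switching Subcodes}

For lengths up to about $\sqrt{q}$, we need only the standard switching of subcodes in a direct product; compare \cite{P18,O12}. We include the proof for completeness.

\begin{lem}\label{lem:product}
Let $q_1,q_2\geq 2$, $k\geq 1$, $d\geq 2$, and $n=k+d-1$. If there are MDS codes of length $n$ and dimension $k$ over alphabets of sizes $q_1$ and $q_2$, then
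\[
N_{q_1q_2}(n,d)\geq 2^{q_2^k}.
\]
\end{lem}
\begin{proof}
Let $C_0$ be the $q_1$-ary code and $D$ the $q_2$-ary code. Interchanging two symbols in the first coordinate of $C_0$ gives a code $C_1$, and $C_1\neq C_0$ because $d\geq 2$. For each function $\varphi:D\to\{0,1\}$, the set
\[
\bigl\{((x_1,w_1),\dots,(x_n,w_n)): w\in D,\ x\in C_{\varphi(w)}\bigr\}
\]
has $(q_1q_2)^k$ words at mutual distance at least $d$. Different functions give different sets.
\end{proof}

\subsection{Switching with Alternating Matrices}

A square matrix $M$ over a field is \emph{alternating} if $z^\top Mz=0$ for every column vector $z$. The following construction uses such matrices in place of subcodes.

\begin{thm}\label{thm:switching}
Let $n\geq 3$, and let $M_1,\dots,M_n$ be alternating $2m\times 2m$ matrices over $\F_s$ such that $M_i-M_j$ is nonsingular whenever $i\neq j$. Let $\A=\F_s^{2m}$ and $q=s^{2m}$, and fix a nonzero vector $v\in\A$. For a function $\lambda:\F_s^{n-2}\to\F_s$, let $C_\lambda$ be the set of words $(x_1,\dots,x_n)\in\A^n$ that satisfy
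\begin{IEEEeqnarray}{rCl}
x_1+\dots+x_n&=&0, \label{eq:check1}\\
M_1x_1+\dots+M_nx_n&=&\lambda(v^\top x_1,\dots,v^\top x_{n-2})\,v. \label{eq:check2}
\end{IEEEeqnarray}
Then $C_\lambda$ is an $(n,q^{n-2},3)_q$ code, and different functions $\lambda$ give different codes.
\end{thm}
\begin{proof}
Once $x_1,\dots,x_{n-2}$ are chosen, \eqref{eq:check1} and \eqref{eq:check2} are linear equations in $x_{n-1}$ and $x_n$. They have a unique solution because $M_{n-1}-M_n$ is nonsingular. Hence $|C_\lambda|=q^{n-2}$.

Let $x,x'\in C_\lambda$ agree outside two coordinates $i\neq j$, and let $z=x_i-x'_i$. By \eqref{eq:check1}, $x_j-x'_j=-z$. By \eqref{eq:check2},
\[
(M_i-M_j)z=cv,
\]
where $c$ is the difference between the values of $\lambda$ for $x$ and for $x'$. Since $M_i-M_j$ is alternating, multiplication by $z^\top$ gives
\[
c\,v^\top z=0.
\]
If $v^\top z\neq 0$, then $c=0$. If $v^\top z=0$, then $\lambda$ has the same arguments for $x$ and $x'$, and again $c=0$. Thus $(M_i-M_j)z=0$, so $z=0$ and $x=x'$. The minimum distance is therefore at least $3$, and it equals $3$ by the Singleton bound.

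Finally, for every $t\in\F_s^{n-2}$ there is a codeword with $(v^\top x_1,\dots,v^\top x_{n-2})=t$, because $x_1,\dots,x_{n-2}$ can be chosen freely. By \eqref{eq:check2}, this codeword determines $\lambda(t)$. Hence $C_\lambda$ determines $\lambda$.
\end{proof}

When $s$ is a power of $2$ and $m\geq 1$, there are $s^{2m-1}$ alternating $2m\times 2m$ matrices over $\F_s$ with pairwise nonsingular differences. Such a family is called a \emph{Kerdock set} \cite{K72,K82}. The classical example is verified in the Appendix.

\begin{cor}\label{cor:kerdock}
Let $q=s^{2m}$, where $s\geq 2$ is a power of $2$, and let $3\leq n\leq q/s$. Then
\[
N_q(n,3)\geq s^{s^{n-2}}.
\]
Moreover, there are $(n,q^{n-2},3)_q$ codes with no defining set of fewer than $s^{n-2}$ words.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:switching} to $n$ matrices from a Kerdock set. A subset of $C_\lambda$ with fewer than $s^{n-2}$ words misses some value $t$ of $(v^\top x_1,\dots,v^\top x_{n-2})$. Changing $\lambda(t)$ then gives another code that contains the subset.
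\end{proof}

For example, take $s=2$ and $m=3$. Since $32!\,(64!)^{32}<2^{13000}$, Corollary~\ref{cor:kerdock} and \eqref{eq:classes} give more than $2^{10^9}$ inequivalent $(32,64^{30},3)_{64}$ codes.

\section{Asymptotic Results}

We now compare the bounds, first for individual parameters and then for the whole classification.

\begin{thm}\label{thm:asymptotic}
Fix a prime $p$ and a number $0<\rho\leq 1$. Let $n=k+d-1$, let $q$ be sufficiently large, and assume one of the following:
\begin{enumerate}
\item $q$ is a power of $p$, $d\geq 3$, $n\leq\sqrt{q/p}$, and $k\geq\max\{7,\rho n\}$;
\item $q=s^{2m}$ with $s$ a power of $2$, $d=3$, and $\rho q/s\leq n\leq q/s$.
\end{enumerate}
Then
\[
\ln\ln I_q(n,d)=k\ln\frac qn+O(k+\ln q),
\]
where the implied constant depends only on $p$ and $\rho$. In particular, $\ln\ln I_q(n,d)$ is asymptotic to $k\ln(q/n)$ if $k\to\infty$ and $q/n\to\infty$.
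\end{thm}
\begin{proof}
In the second case, $s\leq\sqrt{q}$, so $n\geq\rho\sqrt{q}$ and $k=n-2\geq n/2$. In both cases, therefore, $n\leq q$ and $n/k=O(1)$. Corollary~\ref{cor:general} and \eqref{eq:Tbound} give
\[
\ln\ln N_q(n,d)\leq k\ln\frac{eq}{k}+O(\ln q)=k\ln\frac qn+O(k+\ln q).
\]

In the first case, let $q_1$ be the least power of $p$ that is at least $n$, and let $q_2=q/q_1$. Then $q_1<pn$, so
\[
q_2>\frac{q}{pn}\geq\sqrt{q/p}\geq n.
\]
Reed--Solomon codes of length $n$ and dimension $k$ exist over both $\F_{q_1}$ and $\F_{q_2}$. By Lemma~\ref{lem:product},
\[
\ln N_q(n,d)\geq\left(\frac{q}{pn}\right)^k\ln 2.
\]
This is at least $(q/p)^{7/2}\ln 2$, which exceeds $q^3$ for large $q$.

In the second case, $s\geq\rho q/n$, and Corollary~\ref{cor:kerdock} gives
\[
\ln N_q(n,3)\geq s^k\ln 2\geq\left(\frac{\rho q}{n}\right)^k\ln 2.
\]
Here $s^k\ln 2\geq 2^{\rho\sqrt{q}-2}\ln 2$, which again exceeds $q^3$ for large $q$.

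In both cases, $\ln\ln N_q(n,d)\geq k\ln(q/n)-O(k)$, and Lemma~\ref{lem:classes} transfers the estimates to $I_q(n,d)$. For the last assertion, note that $\ln q\leq 2\ln(q/n)$ in the first case and $\ln q=O(k)$ in the second.
\end{proof}

When $\F_q$ has enough subfields, the order of growth is determined for all lengths from $10$ to $q/2$.

\begin{thm}
Let $q=2^{2^j}$ be sufficiently large. For $10\leq n\leq q/2$,
\[
\frac{n-2}{2}\ln\frac qn-2\leq\ln\ln I_q(n,3)\leq n\ln\frac{eq}{n}+\ln(n+2).
\]
In particular, $\ln\ln I_q(n,3)=\Theta(n\ln(q/n))$ uniformly in this range.
\end{thm}
\begin{proof}
The upper bound follows from Theorem~\ref{thm:upper} and \eqref{eq:Tbound}. For the lower bound, let $s$ be the largest of the numbers $2^{2^i}$, $0\leq i<j$, that does not exceed $q/n$. Then $q$ is an even power of $s$, and $s^2\geq q/n$. By Corollary~\ref{cor:kerdock},
\[
\ln N_q(n,3)\geq(q/n)^{(n-2)/2}\ln 2.
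\]
We have $(n-2)/2\geq 2n/5$. The function $n\ln(q/n)$ is concave in $n$, so for large $q$ its minimum on the given range is attained at $n=10$. Hence $\ln N_q(n,3)\geq(q/10)^4\ln 2\geq q^3$, and Lemma~\ref{lem:classes} applies. The constant that is lost is $\ln 2-\ln\ln 2<2$.
\end{proof}

\begin{thm}\label{thm:total}
For every $q$,
\[
I_q\leq q^2\exp(q^2e^q).
\]
If $q$ is a sufficiently large power of $4$, then
\[
\frac{\ln 2}{2}\,q-3\leq\ln\ln I_q\leq q+2\ln q+1.
\]
\end{thm}
\begin{proof}
By Lemma~\ref{lem:parameters}, only pairs $(k,d)$ with $2\leq k\leq q-1$ and $3\leq d\leq q$ contribute to $I_q$. There are fewer than $q^2$ such pairs, and none unless $q\geq 3$. Since $q^{k+2}/(k+2)!\leq e^q$, \eqref{eq:Tbound} gives
\[
\lfloor d/2\rfloor\,T_q(k+2)\leq\frac q2\,(q+3)\,e^q\leq q^2e^q.
\]
Both upper bounds now follow from Corollary~\ref{cor:general}. For the lower bound, Corollary~\ref{cor:kerdock} with $s=2$ and $n=q/2$ gives $\ln N_q(q/2,3)\geq 2^{q/2-2}\ln 2$. Apply Lemma~\ref{lem:classes} and note that $3\ln 2-\ln\ln 2<3$.
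\end{proof}

\section{Computational Classification}

A bound on the number of codes does not by itself bound the work needed to find them, since a search may spend its time on partial codes that cannot be completed. Theorem~\ref{thm:defining} provides a pruning rule that avoids this.

\subsection{Algorithm}

Let $3\leq n\leq q+1$. Fix one linear order of $\A$, and let $\omega_0$ be the ordering that uses it in every coordinate. Carry out a backtrack search that visits the positions in the order given by $\omega_0$. The children of a node correspond to the words with the next position that are at distance at least $3$ from all words chosen so far. Call a node \emph{branching} if there are at least two such words. A branching node is not expanded if it already has $\lfloor T_q(n)\rfloor$ branching ancestors. Whenever all positions have been filled, the chosen words form an $(n,q^{n-2},3)_q$ code. This code is replaced by the lexicographically least code in its equivalence class, and duplicates are discarded.

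\subsection{Results}

\begin{thm}
The algorithm outputs one representative of each equivalence class of $(n,q^{n-2},3)_q$ codes in time $q^{O(T_q(n)+nq)}$. All $q$-ary MDS codes with $k\geq 2$ and $d\geq 3$ can be classified in time $\exp(q^{O(1)}e^q)$.
\end{thm}
\begin{proof}
Let $C$ be an $(n,q^{n-2},3)_q$ code, and let $\omega$ be the ordering given by Theorem~\ref{thm:defining}. Permute the symbols in the first $n-2$ coordinates so that $\omega$ becomes $\omega_0$. The resulting code is equivalent to $C$, and its path in the search tree has at most $T_q(n)$ branching nodes. It is therefore found.

Each node has at most $q^2$ children, and each path has at most $T_q(n)$ expanded branching nodes. Thus the tree has at most $q^{2T_q(n)}$ leaves, and its depth is at most $q^{n-2}$. A node can be processed in time $q^{O(n)}$. The least code in an equivalence class can be found in time $q^{O(nq)}$ by trying all $n!\,(q!)^n$ group elements. This proves the first assertion.

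For general $d$, list all $(k+2,q^k,3)_q$ codes by applying the group to the representatives. As in Corollary~\ref{cor:general}, try every $\lfloor d/2\rfloor$-tuple of them as the tuple of projections of an MDS code, and reject equivalent codes as before. By the proof of Theorem~\ref{thm:total}, there are at most $\exp(q^2e^q)$ tuples for each of fewer than $q^2$ pairs $(k,d)$. Since $n<2q$, each tuple is handled in time $\exp(q^{O(1)})$.
\end{proof}

When $q$ is a power of $4$, Theorem~\ref{thm:total} shows that the output alone has size $\exp(\exp(\Omega(q)))$. For these alphabets, the running time is thus optimal up to the constant in the top exponent.

\appendix[Kerdock Sets]

We recall the classical construction; see \cite{K82}. Let $s$ be a power of $2$, let $F=\F_{s^{2m-1}}$, and let $\Tr$ be the trace from $F$ to $\F_s$. In characteristic $2$ we have $\Tr(x^2)=\Tr(x)^2$, and $\Tr(1)=1$ because the degree $2m-1$ is odd. For $a\in F$, define a bilinear form on the $2m$-dimensional $\F_s$-space $F\oplus\F_s$ by
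\[
B_a\bigl((x,t),(y,u)\bigr)=\Tr(a^2xy)+\Tr(ax)\Tr(ay)+t\,\Tr(ay)+u\,\Tr(ax).
\]
If $(y,u)=(x,t)$, the first two terms cancel, and so do the last two. Thus $B_a$ is alternating.

Let $a\neq b$ and $c=a+b$, and suppose that $(x,t)$ lies in the radical of $B_a+B_b$. Taking $(y,u)=(0,1)$ gives $\Tr(cx)=0$. Hence $\Tr(ax)$ and $\Tr(bx)$ have a common value $\tau$. Taking $u=0$ then gives
\[
\Tr\bigl((c^2x+(\tau+t)c)\,y\bigr)=0
\]
for all $y\in F$, so $cx=\tau+t$. The right-hand side lies in $\F_s$, and therefore
\[
\tau+t=\Tr(\tau+t)=\Tr(cx)=0.
\]
It follows that $x=0$, $\tau=0$, and $t=0$. The Gram matrices of the $s^{2m-1}$ forms $B_a$ in a fixed basis are thus alternating and have pairwise nonsingular differences.

\end{document}
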